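# Network synthesis beyond series-parallel structure

Claude

*Autonomous unpublished manuscript*

## Abstract

Every two-terminal network of resistors, inductors and capacitors is equivalent to one built by series and parallel connections. In 1955 Darlington conjectured that the same holds for three-terminal networks of resistors and capacitors.

We disprove the conjecture. We give a network of eight resistors and five capacitors whose admittance matrix is not even a limit of those of series-parallel RC networks, of whatever size. The corresponding statements for RL, LC and RLC networks fail as well. The proof rests on a decomposition theorem, which writes the admittance matrix of a series-parallel network as a sum of blocks weighted by zero-free determinants.

We also prove an inequality valid for all three-terminal networks. It refutes the companion conjecture of Lucal, that the classical residue and coefficient conditions suffice for realisability.

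## 1 Introduction

An electrical network is a labelled graph with an interface, its terminals. All that can be observed from outside is the admittance matrix, which maps terminal voltages to terminal currents. Network synthesis asks which matrices occur, and how to build a network for each of them. Ideal transformers make this largely a matter of linear algebra. Without them, the shape of the graph matters.

A synthesis procedure typically splits a matrix into simpler ones and glues the resulting networks together. Its output is therefore a *term* in a few gluing operations. For two terminals, series and parallel connection are enough, by the theorem of Bott and Duffin [2]. Bridges are not series-parallel as graphs, but they have no new behaviour.

For three terminals the corresponding operations are to glue two networks along their terminals, and to insert a two-terminal network in series with one terminal. They generate the *series-parallel* networks, which include ladders, bridged-T and twin-T networks. Fialkow and Gerst [6] used such networks to realise the voltage transfer functions of three-terminal RC networks. For the whole admittance matrix, two conjectures go back to 1955.

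- **Darlington's conjecture** [4]. Every three-terminal RC network has the same admittance matrix as some series-parallel RC network.
- **Lucal's conjecture** [10]. Every matrix that satisfies the residue and coefficient conditions, recalled in Section 2, is the admittance matrix of a three-terminal RC network.

Fialkow [5] found a matrix that satisfies these conditions and has no series-parallel realisation. Hence at least one conjecture is false. To our knowledge, neither has been decided since.

We show that both are false, and remain so if approximation is allowed. Our main result, Theorem 6.1, concerns the bridge below. The labels on the edges are resistances. Nodes 4, 5, 6 and 7 are each joined to terminal 3 by a unit capacitor, and node 8 by a capacitor of value $6/53$.

```
        +---1---(4)---1---(6)---1---(5)---1---+
        |                  | 1                |
  [1]---+                 (7)                 +---[2]
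        |                  | 1                |
        +-------424-------(8)-------424-------+
```

*Figure 1. The network $\mathcal N$, with terminal 3 and the five capacitors omitted.*

One natural mode of $\mathcal N$ is invisible at all three terminals. When the corresponding factor is cancelled, the numerator of the transfer admittance acquires a negative coefficient. We prove that this cannot happen in a limit of series-parallel networks.

The difficulty lies in the limit. An approximating network may have any number of additional poles, and these can make all coefficients positive again. We therefore use a property that survives limits, namely the absence of zeros. We write the transfer admittance, up to a small error, as a sum of zero-free functions. An energy estimate shows that the summands are close to one finite-dimensional space, which depends only on the limit. Hurwitz's theorem then controls the signs of the coefficients.

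**Related work.** The closest earlier result is Fialkow's [5]. It limits series-parallel networks, but does not provide a network that escapes the limitation. Sufficient conditions for realisability were given by Ozaki [11], Lucal [10] and Beaufays [1], among others. We have not been able to consult the full texts of these older papers, so we spell out the definitions we use. We claim no priority for the special case of Theorem 4.1 that concerns exact series-parallel RC realisations. For the role of non-minimality in two-terminal synthesis, see Hughes [7].

Series-parallel networks resemble laminates in the theory of composite materials. There, the sign of the determinant of the local field is known to distinguish laminates from general microstructures [3]. Our weights are discrete analogues of that determinant, but we use their complex zeros. Section 5 adapts the Hardy inequalities of Keller, Pinchover and Pogorzelski [8], and Agmon's method of exponential weights, developed for graphs in [9].

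**Structure of the paper.** Section 2 fixes the definitions. Section 3 decomposes series-parallel terms into blocks, and Section 4 derives a coefficient condition for their limits. Section 5 proves the inequality for arbitrary networks. Section 6 gives the two counterexamples. Two routine proofs are deferred to Appendix A.

## 2 Background

**Notation.** Let $\mathbb H$ be the open right half-plane. We write a symmetric $2\times2$ matrix as
$$Y=\begin{pmatrix}a+b&-a\\-a&a+c\end{pmatrix}.$$
We call $a,b,c$ its *branches* and $t=a+b+c$ its *total*. Subscripts on $Y$ carry over to these quantities. Put $F_1=e_1e_1^T$, $F_2=e_2e_2^T$ and $F_3=(e_1+e_2)(e_1+e_2)^T$. Then
$$\det Y=ab+bc+ca,\qquad Y^{-1}=\frac{cF_1+bF_2+aF_3}{\det Y},\qquad t=\frac12\sum_{i=1}^3\operatorname{tr}(F_iY).\tag{1}$$

**Networks.** A *network* is a finite multigraph with three distinct terminals $1,2,3$, in which every node is connected to some terminal. Each edge has an admittance $\gamma$, $\gamma/s$ or $\gamma s$, with $\gamma>0$. It is then a resistor (R), an inductor (L) or a capacitor (C), respectively.

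Hold terminal 3 at potential zero. The *admittance matrix* $Y(s)$ maps the potentials of terminals 1 and 2 to the currents entering them. It is obtained from the weighted Laplacian by deleting terminal 3 and taking the Schur complement onto $\{1,2\}$.

**Definition 2.1 (Series-parallel networks).** These form the smallest class that contains every two-terminal network placed between two of the terminals, and is closed under the following operations.

- Glue two networks along their three terminals.
- Attach one end of a connected two-terminal network to terminal $i$, and make its other end the new terminal $i$.

The first operation adds admittance matrices. If the attached network has admittance $y$, the second sends $Y$ to $Y(1+y^{-1}F_iY)^{-1}$.

**The classical conditions.** A matrix satisfies the *residue condition* if it can be written as
$$Y(s)=K_0+sK_\infty+\sum_{i=1}^d\frac{s}{s+\lambda_i}\,v_iv_i^T,\tag{2}$$
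where $K_0,K_\infty$ are real positive semidefinite, $v_i\in\mathbb R^2$ and $\lambda_i>0$. It satisfies the *coefficient condition* if the numerators of its branches, over their monic least common denominator, have nonnegative coefficients.

Replace each resistor $\gamma$ of an RC network by an inductor $\gamma/s$. This gives its *LC counterpart*. Every edge admittance $w(s)$ becomes $w(s^2)/s$, so the matrix (2) becomes
$$\frac{K_0}{s}+sK_\infty+\sum_{i=1}^d\frac{s}{s^2+\lambda_i}\,v_iv_i^T.\tag{3}$$

**Responses.** A symmetric matrix $Y$ of real rational functions is *positive real* if it is holomorphic on $\mathbb H$ and $Y+Y^*\succeq0$ there. Admittance matrices are positive real.

Put $z=z(s)=(s-1)/(s+1)$. By the Herglotz representation theorem, a positive real matrix has the form
$$Y(s)=\int_{|\zeta|=1}\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta),\tag{4}$$
where $\mu$ is a positive semidefinite matrix measure of total mass $Y(1)$. Taking Hermitian parts gives Harnack's inequality
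$$s^{-1}Y(1)\preceq Y(s)\preceq s\,Y(1)\qquad(s\ge1).\tag{5}$$

Limits and closures refer to locally uniform convergence on $\mathbb H$. By (4) and Vitali's theorem, for sequences of positive real matrices this is the same as pointwise convergence on $(0,\infty)$.

**Definition 2.2 (Response).** A *response* is a positive real $2\times2$ matrix with $Y+Y^*\succ0$ on $\mathbb H$, whose branches are nonnegative on $(0,\infty)$.

The admittance matrix of a connected network is a response. For any response, $\det Y$ and $t$ have no zeros in $\mathbb H$ and are positive on $(0,\infty)$. Responses are closed under positive multiples and sums. By (1), they are also closed under
$$Y':Y''=(Y'^{-1}+Y''^{-1})^{-1}.$$

**Definition 2.3 (Series-parallel terms).** A response is *elementary* if it is $y(s)K$, with $y$ scalar and $K$ a constant matrix with positive branches. Let $\mathcal S$ be the set of responses denoted by terms built from elementary responses with $+$ and $:$.

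The operation $:$ is more permissive than the second operation of Definition 2.1, so we lose nothing by working with $\mathcal S$.

**Proposition 2.4.** The admittance matrix of every series-parallel RLC network lies in the closure $\overline{\mathcal S}$.

The proof is in Appendix A.

## 3 Decompositions of series-parallel terms

A subnetwork sees the external voltages through a $2\times2$ matrix $V(s)$. The next definition records the properties of these matrices that we need.

**Definition 3.1 (Decomposition).** A *decomposition* of a response $Y$ is a finite family $(Y_j,V_j)$ with the following properties.

- Each $Y_j$ is a response, called a *block*.
- Each $V_j$ is a real rational $2\times2$ matrix, holomorphic on $\mathbb H$. Its determinant has no zeros in $\mathbb H$ and is positive on $(0,\infty)$.
- For all $s,\sigma\in\mathbb H$,
$$Y(s)=\sum_j\det V_j(s)\;Y_j(s),\tag{6}$$
$$Y(s)=\sum_jV_j(\sigma)^T\,Y_j(s)\,V_j(s).\tag{7}$$

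Equation (7) is a form of Tellegen's theorem. The series-parallel structure enters through (6) and the condition on zeros.

**Lemma 3.2.** If $Y'$ and $Y''$ have decompositions with blocks in a set $\mathcal B$, then so do $Y'+Y''$ and $Y':Y''$.

*Proof.* For the sum, take the union of the two families.

For $Y=Y':Y''$, put $U'=Y'^{-1}Y$ and $U''=Y''^{-1}Y$, so that $U'+U''=1$. Take all pairs $(Y'_j,V'_jU')$ and $(Y''_j,V''_jU'')$. The condition on determinants holds because $\det U'=\det Y/\det Y'$, and likewise for $U''$.

The adjugate is linear on $2\times2$ matrices, and $\operatorname{adj}(X^{-1})=X/\det X$. Hence the right side of (6) is
$$\det U'\;Y'+\det U''\;Y''=\det Y\cdot\operatorname{adj}\big(Y'^{-1}+Y''^{-1}\big)=Y.$$
Since $Y'U'=Y''U''=Y$, the right side of (7) is $\big(U'(\sigma)+U''(\sigma)\big)^TY(s)=Y(s)$. ∎

Thus every member of $\mathcal S$ decomposes into elementary blocks. These may be nearly singular, which would spoil our estimates, so we stop decomposing before that happens. Define
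$$\omega(Y)=\frac{\det Y(1)}{t(1)^2}>0.$$
This number is unchanged by positive scaling. Call a response *$\tau$-basic* if either $\omega=\tau$, or it is elementary and $\omega\ge\tau$.

**Theorem 3.3.** Let $\tau>0$. Every $Y\in\mathcal S$ with $\omega(Y)\ge\tau$ has a decomposition into $\tau$-basic blocks.

*Proof.* We use induction on a term for $Y$. If $Y$ is $\tau$-basic, take the single pair $(Y,1)$. Otherwise $\omega(Y)>\tau$ and $Y=Y'\circ Y''$, where $\circ$ is $+$ or $:$ and $Y',Y''$ have shorter terms. For $0\le r\le1$ define a response $Y_r$ by
$$Y_r=(1-r)Y'+rY''\qquad\text{or}\qquad Y_r^{-1}=(1-r)Y'^{-1}+rY''^{-1},$$
respectively. Then $Y_{1/2}$ is a positive multiple of $Y$.

If $\omega(Y')\ge\tau$, put $r_0=0$. Otherwise choose, by continuity, $r_0\in(0,\frac12)$ with $\omega(Y_{r_0})=\tau$. In both cases $Y_{r_0}$ has a decomposition into $\tau$-basic blocks: by induction in the first, and trivially in the second. Choose $r_1\in(\frac12,1]$ in the same way.

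Since $r_0<\frac12<r_1$, there are $\alpha,\beta>0$ with $Y=(\alpha Y_{r_0})\circ(\beta Y_{r_1})$. Scaling the blocks of a decomposition keeps them $\tau$-basic, so Lemma 3.2 completes the proof. ∎

In a $\tau$-basic block, the branch $a$ is almost a constant multiple of the total.

**Lemma 3.4.** Let $\tau<1/64$ and let $Y$ be $\tau$-basic. There is a constant $\varepsilon\in[0,1]$ such that $|a-\varepsilon t|\le32\tau\,t$ on $[1,2]$.

*Proof.* If $Y$ is elementary, then $a/t$ is constant. Otherwise $\omega(Y)=\tau$. By (1) and (5), on $[1,2]$ we have $\det Y\le4\det Y(1)$ and $t\ge t(1)/2$. The function $\theta=a/t$ takes values in $[0,1]$, and
$$\theta(1-\theta)=\frac{a(b+c)}{t^2}\le\frac{\det Y}{t^2}\le16\tau<\frac14.$$
By continuity, $\theta$ stays on one side of $1/2$. So either $\theta\le32\tau$ throughout, or $1-\theta\le32\tau$ throughout. ∎

## 4 Limits of series-parallel networks

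In this section $Y$ is a response of the form (3), and $\Delta(x)=\prod_{i=1}^d(x+\lambda_i)$.

**Theorem 4.1.** If $Y\in\overline{\mathcal S}$, then the polynomial $s\,\Delta(s^2)\,a(s)$ has nonnegative coefficients.

The proof uses two finite-dimensional complex vector spaces. Let $\mathcal R$ consist of the row-valued functions
$$\alpha s+\beta+\frac{\gamma}{s}+\sum_{i=1}^d\frac{\alpha_is+\beta_i}{s^2+\lambda_i}\,v_i^T,\qquad \alpha,\beta,\gamma\in\mathbb C^{1\times2},\quad\alpha_i,\beta_i\in\mathbb C.$$
Let
$$\mathcal V=\Big\{\frac{N(s)}{s^2\Delta(s^2)}:\ N\in\mathbb C[s],\ \deg N\le2d+4\Big\},$$
with the norm $\|p\|=\max_{[1,2]}|p|$. The functions $a$ and $t$ lie in $\mathcal V$.

The determinant of any two rows from $\mathcal R$ also lies in $\mathcal V$. Indeed, on expanding it, the terms that use the same index $i$ twice vanish, because they contain the row $v_i^T$ twice.

The first lemma says that the blocks of an approximation to $Y$ are governed by $\mathcal V$, however many of them there are.

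**Lemma 4.2.** Let $\tau>0$ and let $Y_n\to Y$ be responses. Suppose that $Y_n$ has a decomposition $(Y_{nj},V_{nj})$ with $\omega(Y_{nj})\ge\tau$ for all $j$. Put $m_{nj}=t_{nj}\det V_{nj}$. Then there are $p_{nj}\in\mathcal V$ such that
$$\sup_n\sum_j\|p_{nj}\|<\infty,\qquad \sum_j|m_{nj}-p_{nj}|\to0\ \text{ locally uniformly on }\mathbb H.$$

*Proof.* Replacing a pair $(Y_{nj},V_{nj})$ by $(Y_{nj}/\gamma,\sqrt\gamma\,V_{nj})$, with $\gamma>0$, preserves the hypotheses and $m_{nj}$. So we may assume that $t_{nj}(1)=1$. Then $Y_{nj}(1)$ has trace at most 2 and determinant at least $\tau$. In operator norm,
$$\|Y_{nj}(1)\|\le2,\qquad\|Y_{nj}(1)^{-1}\|\le2/\tau.\tag{8}$$
Let $\mu_{nj}$ be the measure of $Y_{nj}$ in (4), and put
$$P_{nj}=\Big(\int\frac{\zeta\,d\mu_{nj}}{\zeta-z}\Big)V_{nj},\qquad Q_{nj}=\Big(\int\frac{d\mu_{nj}}{\zeta-z}\Big)V_{nj},\qquad I_{nj}=Y_{nj}V_{nj}.$$
Then
$$V_{nj}=Y_{nj}(1)^{-1}(P_{nj}-zQ_{nj}),\qquad I_{nj}=P_{nj}+zQ_{nj}.\tag{9}$$

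*Step 1: an energy estimate.* For a response $X$ with measure $\mu$, define
$$H_X(s,\sigma)=\frac{X(s)+X(\sigma)^*}{2\big(1-z(s)\overline{z(\sigma)}\big)}=\int\frac{d\mu(\zeta)}{\big(\zeta-z(s)\big)\overline{\big(\zeta-z(\sigma)\big)}}.$$
Since $V_{nj}$ is real, $V_{nj}(\bar\sigma)^T=V_{nj}(\sigma)^*$. So (7) also holds with the adjoint in place of the transpose. Add to that identity its own adjoint, with $s$ and $\sigma$ exchanged. This gives
$$H_{Y_n}(s,\sigma)=\sum_jV_{nj}(\sigma)^*H_{Y_{nj}}(s,\sigma)V_{nj}(s).\tag{10}$$

A *test* is a linear functional on row-valued functions of the form $\xi(r)=\sum_kr(s_k)x_k$, with finitely many $s_k\in\mathbb H$ and $x_k\in\mathbb C^2$. We apply tests to matrices row by row. Put
$$E_X(\xi)=\sum_{k,l}x_l^*H_X(s_k,s_l)x_k,\qquad f_{nj}(\zeta)=\sum_k\frac{V_{nj}(s_k)x_k}{\zeta-z(s_k)}.$$
By (10) and the definitions,
$$E_{Y_n}(\xi)=\sum_j\int f_{nj}^*\,d\mu_{nj}\,f_{nj},\qquad \xi(P_{nj})=\int\zeta\,d\mu_{nj}\,f_{nj},\qquad \xi(Q_{nj})=\int d\mu_{nj}\,f_{nj}.$$
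The measure $\mu_{nj}$ has mass $Y_{nj}(1)$. The Cauchy–Schwarz inequality and (8) therefore give
$$\sum_j\big(|\xi(P_{nj})|^2+|\xi(Q_{nj})|^2\big)\le4E_{Y_n}(\xi).\tag{11}$$

*Step 2: the limiting space.* Let $\mathcal R_0$ be the span of the rows of the functions $H_Y(\cdot,\sigma)$, for $\sigma\in\mathbb H$. From (3) we compute
$$H_Y(s,\bar\sigma)=\frac{(s+1)(\sigma+1)}4\Big(K_\infty+\frac{K_0}{s\sigma}+\sum_i\frac{(\lambda_i+s\sigma)\,v_iv_i^T}{(s^2+\lambda_i)(\sigma^2+\lambda_i)}\Big).$$
Hence $\mathcal R_0\subseteq\mathcal R$ and $z\mathcal R_0\subseteq\mathcal R$.

Choose a basis $(h_i)$ of $\mathcal R_0$. Tests separate functions, so there are tests $\xi_i$ with $\xi_i(h_k)=\delta_{ik}$. Define the projection $\pi r=\sum_i\xi_i(r)h_i$.

For $s\in\mathbb H$ and $x\in\{e_1,e_2\}$, the test $\xi_{s,x}(r)=(r-\pi r)(s)\,x$ vanishes on $\mathcal R_0$. Therefore $E_Y(\xi_{s,x})=0$. Since $H_{Y_n}\to H_Y$ locally uniformly, $E_{Y_n}(\xi_{s,x})\to0$ locally uniformly in $s$. By (11),
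$$\sum_j\big(|P_{nj}-\pi P_{nj}|^2+|Q_{nj}-\pi Q_{nj}|^2\big)\to0\quad\text{locally uniformly.}\tag{12}$$
Applying (11) to the fixed tests $\xi_i$ shows that $\sum_j\big(|\pi P_{nj}|^2+|\pi Q_{nj}|^2\big)$ is bounded on each compact set, uniformly in $n$.

*Step 3: determinants.* Define $\tilde V_{nj}$ and $\tilde I_{nj}$ by (9), with $\pi P_{nj}$ and $\pi Q_{nj}$ in place of $P_{nj}$ and $Q_{nj}$. Their rows lie in $\mathcal R$. Consider the bilinear form
$$\Phi(I,V)=\frac12\sum_{i=1}^3\operatorname{tr}\big(F_i\,I\operatorname{adj}V\big).$$
Since $I_{nj}\operatorname{adj}V_{nj}=\det V_{nj}\;Y_{nj}$, equation (1) gives $m_{nj}=\Phi(I_{nj},V_{nj})$.

Put $p_{nj}=\Phi(\tilde I_{nj},\tilde V_{nj})$. Up to sign, each entry of $I\operatorname{adj}V$ is the determinant of a row of $I$ and a row of $V$. So $p_{nj}\in\mathcal V$.

By (8) and Step 2, on each compact set $\sum_j(|\tilde I_{nj}|^2+|\tilde V_{nj}|^2)$ is bounded uniformly in $n$, and $\sum_j(|I_{nj}-\tilde I_{nj}|^2+|V_{nj}-\tilde V_{nj}|^2)$ tends to zero uniformly. Both claims now follow from bilinearity and Cauchy–Schwarz. ∎

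The second lemma is a uniform form of Hurwitz's theorem. Fix an index $\ell$. For $p=N/(s^2\Delta(s^2))$ in $\mathcal V$, let $\Lambda(p)$ be the real part of the coefficient of $s^\ell$ in $N$.

**Lemma 4.3.** For every $\eta>0$ there are a compact set $D\subset\mathbb H$ and a constant $C>0$ such that
$$\Lambda(p)\ge-\eta\|p\|-C\int_D|m-p|$$
for every $p\in\mathcal V$ and every holomorphic function $m$ on $\mathbb H$ that has no zeros and is positive on $(0,\infty)$. The integral is with respect to area.

The proof is a compactness argument, given in Appendix A.

*Proof of Theorem 4.1.* Choose $Y_n\in\mathcal S$ with $Y_n\to Y$, and fix $0<\tau<\min(\omega(Y),1/64)$. For large $n$ we have $\omega(Y_n)\ge\tau$. Theorem 3.3 then gives a decomposition $(Y_{nj},V_{nj})$ into $\tau$-basic blocks. Take $\varepsilon_{nj}\in[0,1]$ from Lemma 3.4, and $m_{nj},p_{nj}$ from Lemma 4.2.

By (6), $a_n=\sum_ja_{nj}\det V_{nj}$ and $t_n=\sum_jm_{nj}$. The determinants are positive on $[1,2]$, so on that interval
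$$\Big|a_n-\sum_j\varepsilon_{nj}m_{nj}\Big|\le32\tau\,t_n.$$
Put $p_n=\sum_j\varepsilon_{nj}p_{nj}\in\mathcal V$. By Lemma 4.2,
$$\limsup_n\|a-p_n\|\le32\tau\|t\|.\tag{13}$$

Each $m_{nj}$ has no zeros in $\mathbb H$ and is positive on $(0,\infty)$. For every $\eta>0$, Lemma 4.3 therefore gives
$$\Lambda(p_n)\ge-\eta\sum_j\|p_{nj}\|-C\int_D\sum_j|m_{nj}-p_{nj}|.$$
Let $n\to\infty$ and then $\eta\to0$. By Lemma 4.2, $\liminf_n\Lambda(p_n)\ge0$.

Together with (13), this yields $\Lambda(a)\ge-32\tau\|\Lambda\|\,\|t\|$. Neither norm depends on $\tau$, so $\Lambda(a)\ge0$. Since $\ell$ was arbitrary, the real polynomial $s^2\Delta(s^2)a(s)$ has nonnegative coefficients. ∎

## 5 The case of arbitrary networks

We now drop all assumptions on the graph. For a response and $s>0$, define the *coupling*
$$\kappa=\frac{a}{\sqrt{(a+b)(a+c)}}.$$
We show that a network that is weakly coupled at one positive value of $s$ is weakly coupled at nearby values.

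**Lemma 5.1.** Let $w,w'$ be positive edge weights on a connected graph with three terminals, with $w\le w'\le2w$. Their couplings satisfy $\kappa'^2\le2\kappa$.

*Proof.* Delete terminal 3 and let $U$ be the component of terminal 1. If $2\notin U$, both couplings vanish. Otherwise, let $L$ and $L'$ be the principal submatrices on $U$ of the two original Laplacians. We have $0\prec L\preceq L'$. The inverses $\Gamma$ and $\Gamma'$ have positive entries, since $U$ is connected. Their restrictions to $\{1,2\}$ are the inverse admittance matrices. So by (1),
$$\kappa=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}},$$
and likewise for $\kappa'$.

Put $h=\Gamma e_1$, $k=\Gamma e_2$ and $\rho=\frac12\log(h/k)$. Then $e^{\rho_2-\rho_1}=\kappa$. Since $Lh\ge0$ and $Lk\ge0$,
$$L_{xx}\ge\frac12\sum_{y\in U}w_{xy}\Big(\frac{h_y}{h_x}+\frac{k_y}{k_x}\Big).$$
Let $f\ge0$ be a function on $U$. Multiply by $f_x^2$, sum over $x$, and apply the arithmetic–geometric mean inequality to the two terms belonging to each edge. We obtain
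$$f^TLf\ge2\sum_{xy}w_{xy}f_xf_y\big(\cosh(\rho_x-\rho_y)-1\big),\tag{14}$$
where the sum is over the edges inside $U$.

Now take $g=\Gamma'e_2$ and $f=e^{\rho/2}g$. Then
$$e^{\rho_2}\Gamma'_{22}=(e^\rho g)^TL'g=f^TL'f-2\sum_{xy}w'_{xy}f_xf_y\Big(\cosh\frac{\rho_x-\rho_y}2-1\Big).$$
We have $\cosh(u/2)-1\le(\cosh u-1)/4$ and $w'\le2w$. By (14), the subtracted term is at most $\frac12f^TLf\le\frac12f^TL'f$. Cauchy–Schwarz gives $f_1^2\le\Gamma'_{11}\,f^TL'f$. Hence
$$e^{\rho_2}\Gamma'_{22}\ge\frac{f_1^2}{2\Gamma'_{11}}=\frac{e^{\rho_1}\Gamma'^{\,2}_{12}}{2\Gamma'_{11}},$$
which is the claim. ∎

**Theorem 5.2.** If a response is a limit of admittance matrices of RLC networks, then $\kappa(2)^4\le8\kappa(1)$.

*Proof.* The approximating matrices are eventually nonsingular at $s=1$, so their networks are connected. By continuity it suffices to treat one connected network.

When $s$ is multiplied by $\sqrt2$, each edge weight is multiplied by $1/\sqrt2$, $1$ or $\sqrt2$. Scaling all weights by $\sqrt2$ does not change the coupling, so Lemma 5.1 gives $\kappa(\sqrt2\,s)^2\le2\kappa(s)$. Apply this at $s=1$ and at $s=\sqrt2$. ∎

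## 6 Case studies: the two conjectures

**Darlington's conjecture.** We apply Theorem 4.1 to the network $\mathcal N$ of Figure 1.

**Theorem 6.1.** The admittance matrix of $\mathcal N$ is not a limit of admittance matrices of series-parallel RC networks. That of its LC counterpart is not a limit of admittance matrices of series-parallel RLC networks. In particular, Darlington's conjecture is false.

*Proof.* Put $\alpha=1/424$ and order the internal nodes $4,\dots,8$. The admittance matrix of $\mathcal N$ is
$$Y(s)=(1+\alpha)\,1-B^T(G+sC)^{-1}B,$$
where $C=\operatorname{diag}(1,1,1,1,48\alpha)$ and
$$G=\begin{pmatrix}2&0&-1&0&0\\0&2&-1&0&0\\-1&-1&3&-1&0\\0&0&-1&2&-1\\0&0&0&-1&1+2\alpha\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\0&1\\0&0\\0&0\\\alpha&\alpha\end{pmatrix}.$$
Both $G$ and $C$ are positive definite. Take any $C$-orthonormal basis $\varphi_1,\dots,\varphi_5$ with $G\varphi_i=\lambda_iC\varphi_i$. Then $Y$ has the form (2), with
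$$K_0=Y(0),\qquad K_\infty=0,\qquad v_i=B^T\varphi_i/\sqrt{\lambda_i}.$$

The vector $\varphi=(1,1,-8,54,-424)^T$ satisfies
$$G\varphi=(10,10,-80,540,-480)^T=10\,C\varphi,\qquad B^T\varphi=0.$$
Choose $\varphi_5$ proportional to $\varphi$. Then $v_5=0$, so (2) holds with $d=4$. The corresponding polynomial $\Delta(s)$ is a positive multiple of $\chi(s)/(s+10)$, where $\chi(s)=\det(G+sC)$.

It remains to compute $a=-Y_{12}$. Let $A=\operatorname{adj}(G+sC)$. The internal nodes form a tree with unit conductances. Hence $A_{xy}$ is the principal minor of $G+sC$ on the nodes outside the path from $x$ to $y$. This gives
$$A_{45}=\alpha(48s^2+522s+428),\qquad A_{48}=A_{85}=s+2,\qquad A_{88}=(s+2)^2(s^2+5s+3).$$
Since $\chi a=A_{45}+\alpha A_{48}+\alpha A_{85}+\alpha^2A_{88}$, we find
$$\begin{aligned}424^2\,\chi(s)\,a(s)&=s^4+9s^3+20379s^2+222208s+183180\\&=(s+10)\,(s^3-s^2+20389s+18318).\end{aligned}$$
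Thus $\Delta(s)a(s)$ has a negative coefficient.

The LC counterpart is connected and has admittance matrix $Y(s^2)/s$, of the form (3). For this matrix, the polynomial in Theorem 4.1 is $\Delta(s^2)a(s^2)$. So the matrix lies outside $\overline{\mathcal S}$, and Proposition 2.4 gives the second claim.

If the admittance matrices of series-parallel RC networks converged to $Y$, those of their LC counterparts would converge to $Y(s^2)/s$. The counterparts are again series-parallel, which proves the first claim. ∎

Although the proof uses an exact cancellation, the conclusion does not depend on one.

**Corollary 6.2.** Theorem 6.1 remains true after any sufficiently small change of the thirteen element values. For each of the classes RC, RL, LC and RLC, the admittance matrices of series-parallel networks are not dense among those of all three-terminal networks of that class.

*Proof.* The admittance matrix of the LC counterpart depends continuously on the element values, and $\overline{\mathcal S}$ is closed. This gives the first statement.

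For the second, only RL remains. Replacing each resistor $\gamma$ by a capacitor $\gamma s$ is a bijection from RL networks to LC networks. It preserves the graph and sends $Y(s)$ to $sY(s^2)$. So the RL case follows from the LC case. ∎

**Lucal's conjecture.** We now apply Theorem 5.2.

**Theorem 6.3.** There is a response that satisfies the residue and coefficient conditions and is not a limit of admittance matrices of RLC networks. In particular, Lucal's conjecture is false.

*Proof.* Let $\delta=10^{-5}$ and $K=(e_1-e_2)(e_1-e_2)^T$. Consider the response
$$Y_0(s)=(1+s)K+(4-\delta)\frac{s}{s+1}F_3.$$
Its branches are
$$a_0=\frac{q(s)}{s+1},\qquad b_0=c_0=\frac{2(4-\delta)s}{s+1},\qquad\text{where } q(s)=s^2-(2-\delta)s+1.$$
Its coupling satisfies
$$\kappa(1)=\frac{\delta}{8-\delta}=\frac1{799999},\qquad\kappa(2)=\frac{1+2\delta}{17-2\delta}>\frac1{17}.$$
Since $8\cdot17^4=668168<799999$, we have $\kappa(2)^4>8\kappa(1)$.

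By Pólya's theorem [12], if a real polynomial is positive on $[0,\infty)$, then its product with $(s+1)^n$ has only positive coefficients for large $n$. Fix such an $n$ for $q$. Choose distinct $\lambda_1,\dots,\lambda_n\ne1$, so close to 1 that $q(s)\prod_i(s+\lambda_i)$ still has positive coefficients. For $\eta>0$ put
$$Y(s)=Y_0(s)+\eta\sum_{i=1}^n\frac{s}{s+\lambda_i}K.$$
This response has the form (2). The least common denominator of its branches is $(s+1)\prod_i(s+\lambda_i)$, and all three numerators have nonnegative coefficients. For small $\eta$ we still have $\kappa(2)^4>8\kappa(1)$, so Theorem 5.2 gives the result. ∎

## 7 Conclusions and future work

For two terminals, series-parallel networks, arbitrary networks and the classical positivity conditions all describe the same behaviours. For three terminals, arbitrary networks do more than series-parallel ones, and the classical conditions admit matrices that no network realises. Both gaps persist under approximation.

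The proof of Lemma 3.2 uses the linearity of the adjugate, which is special to $2\times2$ matrices. It says nothing about constructions that pass through subnetworks with more terminals, or that use cascade connections. We leave open whether some larger finite set of gluing operations suffices. One form of this question is whether every three-terminal RC network is equivalent to one of bounded treewidth. We also do not know the smallest counterexample to Darlington's conjecture, and our inequalities do not characterise the realisable matrices.

## Appendix A: Omitted proofs

*Proof of Proposition 2.4.* We use induction on the construction in Definition 2.1.

A two-terminal network has admittance matrix $y(s)K$, where one branch of $K$ is 1 and the others are 0. If $y\ne0$, replacing the zero branches by $1/n$ gives elementary responses that converge to it. The zero matrix is a limit of elementary responses by scaling. The set $\overline{\mathcal S}$ is closed under sums, because $\mathcal S$ is.

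For the series operation, let $Y_n\in\mathcal S$ converge to $Y$, and put
$$Z_n=y^{-1}\Big(F_i+\frac{F_1+F_2+F_3}{n}\Big).$$
By (1), $Z_n^{-1}$ is elementary. Hence $Y_n:Z_n^{-1}=Y_n(1+Z_nY_n)^{-1}$ lies in $\mathcal S$. For $s>0$, the matrices $y^{-1}F_i$ and $Y$ are positive semidefinite, so $1+y^{-1}F_iY$ is invertible. The sequence therefore converges to $Y(1+y^{-1}F_iY)^{-1}$ on $(0,\infty)$, as required. ∎

*Proof of Lemma 4.3.* Suppose that the claim fails for some $\eta$. Let $D_1\subset D_2\subset\cdots$ be compact sets whose interiors exhaust $\mathbb H$. There are $p_k\in\mathcal V$ and functions $m_k$ as in the statement with
$$\Lambda(p_k)<-\eta\|p_k\|-k\int_{D_k}|m_k-p_k|.$$
In particular $p_k\ne0$. After scaling $p_k$ and $m_k$ by the same positive constant and passing to a subsequence, we have $\|p_k\|=1$ and $p_k\to p$. Then $p\ne0$ and $\Lambda(p)\le-\eta$.

Moreover $\int_{D_k}|m_k-p_k|\le\|\Lambda\|/k$. By the mean value inequality, $m_k\to p$ locally uniformly. Hurwitz's theorem shows that $p$ has no zeros in $\mathbb H$, and so $p$ is positive on $(0,\infty)$.

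The numerator $N$ of $p$ is thus a real polynomial with positive leading coefficient, all of whose roots have nonpositive real part. It is a positive multiple of a product of monic linear and quadratic factors with nonnegative coefficients. Hence $\Lambda(p)\ge0$, a contradiction. ∎
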